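\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Virtual spatial filter for near-optimal daylight quantum key distribution without adaptive optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In daylight quantum key distribution, background light that passes the spatial filter is paid for twice: in error correction and in privacy amplification. We show that almost all of the second cost can be removed without adaptive optics. An interferometric measurement on the test photons, combined offline with a record of the wavefront, certifies the privacy that a perfectly matched single-mode filter would provide. We prove finite-key security against general attacks, with threshold detectors and an untrusted wavefront record. With an accurate record, the asymptotic key rate is optimal for standard one-way post-processing, up to the cost of one background mode. Its advantage over an ideal speckle-tracking detector array can be arbitrarily large. For the parameters of a published 1.7-km link in strong turbulence, our model gives 3.5~kbps, against 1.9~kbps for an optimally adjusted field stop and 2.8~kbps for the ideal array.
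\end{abstract}

\section{Introduction}
Free-space links can bring quantum key distribution (QKD) to satellites and to sites without a fibre connection. To be useful in a network, they have to work during the day as well as at night.

The obstacle is the combination of sunlight and turbulence. At any instant the signal occupies one spatial mode, but the atmosphere changes this mode within milliseconds. A receiver that cannot follow the changes has to accept many modes, each of which carries background light. Adaptive optics addresses this by correcting the wavefront in real time \cite{Gruneisen,Rossi}, at the price of a fast, high-order control loop acting on the quantum signal.

Receivers without such a loop have so far been improved by choosing more carefully which photons to discard. Erven \textit{et al.} discarded time intervals of low transmission \cite{Erven}. Lanning \textit{et al.} studied the joint choice of wavelength and field stop \cite{Lanning}. Kr\v{z}i\v{c} \textit{et al.} built an adjustable field stop and found that retuning it to the link conditions can double the key rate \cite{Krzic}. Most recently, Yang \textit{et al.} proposed a detector array in which only the pixels lit by the current speckle pattern are active \cite{Yang}. The corresponding trade-offs in time and frequency are treated in \cite{Raymer,Moon}. In all these works, the background that survives the filter enters both the bit error rate and the phase error rate.

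It is known that privacy can be accounted for separately in different classes of events, even when nobody knows which event belongs to which class. This is the tagging argument of Gottesman \textit{et al.} \cite{GLLP}, recently generalized by Su \textit{et al.} \cite{Su}. It requires certified statistics for each class. One cannot simply subtract an expected background, since the eavesdropper controls all the light that enters the telescope. We show below that resolving the focal plane does not supply the missing certificate either.

Here, we introduce a \emph{virtual spatial filter}, which obtains the certificate from the spatial coherence of the signal. The test photons are used to estimate what would have happened had the key photons been projected onto the instantaneous signal mode. The projection itself is never performed. We prove the security of the scheme, derive its key rate together with a nearly matching attack, and identify the best static optics for fully developed speckle. We then compare it with the receivers of \cite{Krzic,Yang}. The work is analytical, and all numbers are evaluations of the derived formulas.

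\section{Methods}
\subsection{Receiver}
\label{sec:receiver}
We consider polarization-entangled QKD between Alice and Bob. Each detection at Alice defines a round. We describe her system as a qubit, which she measures in the diagonal-antidiagonal basis ($X$) with probability $0<p\le 1/2$ and in the horizontal-vertical basis ($Z$) otherwise.

Bob's telescope, followed by any field stop, delivers $M$ spatial modes. A passive beam splitter sends each photon to a \emph{test arm} with probability $p$ and to a \emph{key arm} otherwise. Both arms consist of linear optics and threshold detectors.

The key arm measures $Z$ and a pixel index $y$. The pixels are described by positive operators $P_y$ on $\mathbb{C}^M$ with $\sum_yP_y=\id$. This covers an ordinary polarization analyser (one pixel), a focal-plane array, and a mode sorter.

The test arm measures $X$ and an output index $v$. Its outputs are described by positive operators $Q_{v|\theta}$ with $\sum_vQ_{v|\theta}\le\id$, so it may be lossy. Rounds are grouped into frames of $n$ rounds, and the optional setting $\theta$ is drawn privately and independently for each frame. It does not depend on the wavefront.

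For each frame, Bob also stores a classical \emph{record} of the wavefront, for example from a sensor that observes a beacon. The record is needed only in post-processing.

We assume isolated laboratories and devices that follow this description. In particular, the detectors have no dark counts or memory, the optics act identically on all admitted frequencies and arrival times, and the key arm is lossless once a loss common to both arms has been assigned to the channel. We assume nothing about the incoming light. The eavesdropper, Eve, may prepare any joint state of all rounds, with any number of photons at Bob, and she may choose the records.

\subsection{Virtual spatial filtering}
\label{sec:filter}
A spatial filter is described by an operator $0\le F\le\id$, whose expectation value is the probability that a photon passes. We require that each such $F$ has real, uniformly bounded weights $w_F$ with
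\begin{equation}
\label{eq:reconstruction}
\mathbb{E}_\theta\sum_v w_F(\theta,v)\,Q_{v|\theta}=F .
\end{equation}
A weighted count of test clicks then estimates the count behind the filter. Such weights are familiar from fidelity estimation and classical shadows \cite{Flammia,Huang}.

For an explicit construction, add empty input ports until $M$ is an odd prime. The standard basis and the $M$ bases obtained from a quadratic phase and a discrete Fourier transform are mutually unbiased \cite{Wootters}. Their $M(M+1)$ vectors satisfy
\begin{equation}
\sum_\chi\langle\chi|F|\chi\rangle\proj{\chi}=F+(\tr F)\,\id .
\end{equation}
A static network with outputs $Q_\chi=\proj{\chi}/(M+1)$ therefore obeys Eq.~(\ref{eq:reconstruction}) with
\begin{equation}
w_F(\chi)=(M+1)\langle\chi|F|\chi\rangle-\tr F .
\end{equation}
The same weights apply if one basis is drawn at random for each frame, which needs $2M$ detectors. Two detectors suffice if a programmable mask couples one uniformly random mode $\chi$ per frame into a single-mode fibre. For a known coupling efficiency $\eta_\chi>0$, the weight is then $Mw_F(\chi)/\eta_\chi$. The simpler versions collect statistics more slowly but give the same asymptotic rate.

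\subsection{Post-processing}
\label{sec:processing}
Public discussion starts after $J$ frames have been measured. A rule fixed in advance converts the record of each frame into:
\begin{itemize}
\item a set $\mathcal A$ of accepted pixels, with $T=\sum_{y\in\mathcal A}P_y$;
\item virtual filters $F_k\ge0$ with $\sum_kF_k\le T$;
\item a guess $\mu_k\in(0,1/2]$ for the error rate behind each filter.
\end{itemize}
The $F_k$ need not commute with the $P_y$. With $d=0$ denoting equal $X$ outcomes and $d=1$ an error, we define
\begin{gather}
c_k(0)=\log_2(2-2\mu_k),\qquad c_k(1)=\log_2(2\mu_k),\\
u(\theta,v,d)=\sum_kw_{F_k}(\theta,v)\,c_k(d).
\end{gather}
The rule must respect fixed bounds $|c_k|\le\bar c$ and $|u|\le\bar u$.

A round is \emph{accepted} if Alice chose $Z$, exactly one of Bob's detectors clicked, and that detector belongs to a pixel in $\mathcal A$. The parties announce the records, the settings, Alice's bases, which rounds are accepted, and all outcomes of the rounds in which Alice chose $X$. It is essential that Bob keeps the pixel index of each accepted round private.

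Let $r=(1-p)/p$. A round in which Alice chose $X$ scores $r^2u(\theta,v,d)$ if Bob's only click was at test output $v$, and $-r\bar u$ if both arms clicked. Every other round scores zero. The penalty for clicks in both arms controls multi-photon inputs, following the cross-click idea used in \cite{Zhang,Kawakami}.

Let $W_j$ be the total score of frame $j$ and $N_j$ its number of accepted rounds, and put
\begin{equation}
U_j=|W_j|+\bar cN_j\le U_{\max}=n\max\{r^2\bar u,\bar c\}.
\end{equation}
For constants $L$ and $0<\xi\le1/(2U_{\max})$ fixed in advance, the parties abort unless
\begin{equation}
\label{eq:test}
\sum_{j=1}^J\left(W_j-\xi U_j^2\right)\ge L .
\end{equation}
Alice then sends an $m$-bit syndrome of her accepted $Z$ outcomes, which Bob decodes using his outcomes and pixel indices. They verify the result with a two-universal hash of $\lceil\log_2(1/\varepsilon)\rceil$ bits and abort on a mismatch. Finally, they compress the string to $\ell$ bits with an independent two-universal hash. The parameters $m$, $\ell$, and $\varepsilon$ are also fixed in advance.

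\subsection{Model for the key rate}
\label{sec:model}
The following model is used to calculate rates and plays no role in the security proof. In each frame, the signal has a mode amplitude $a\in\mathbb{C}^M$, independent and identically distributed across frames. Angle brackets denote the average over $a$. The background is unpolarized and causes accidental coincidences at a rate $b>0$ in every spatial mode. Neglecting rounds with several photons at Bob, we describe the coincidences per unit time by
\begin{equation}
\label{eq:state}
\sigma=aa^\dagger\otimes\varrho+b\,\id\otimes\frac{\id_4}{4},\qquad
\varrho=\frac{\id_4+(1-2e_0)(X\otimes X+Z\otimes Z)+\zeta\,Y\otimes Y}{4}.
\end{equation}
Here $e_0\in(0,1/2)$ is the error rate without background, and $\zeta$ is any value for which $\varrho\ge0$. Pixel $y$ receives signal and background coincidences at the rates
\begin{equation}
s_y=a^\dagger P_ya,\qquad b_y=b\tr P_y .
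\end{equation}

A class of events with signal rate $s$ and background rate $x$ has the error rate $e=(e_0s+x/2)/(s+x)$. With $h$ the binary entropy, its ideal error correction cost and its usual privacy are
\begin{equation}
C(s,x)=(s+x)h(e),\qquad G(s,x)=(s+x)[1-h(e)] .
\end{equation}
We write $G_0=1-h(e_0)$ and $[z]_+=\max\{z,0\}$, and let $f\ge1$ be the error correction inefficiency. We will compare the two rates
\begin{align}
R_{\rm pix}&=\Big\langle\sum_yg_{\rm pix}(s_y,b_y)\Big\rangle, & g_{\rm pix}(s,x)&=[G(s,x)-fC(s,x)]_+,\label{eq:Rpix}\\
R_*&=\Big\langle\sum_yg_*(s_y,b_y)\Big\rangle, & g_*(s,x)&=[G_0s-fC(s,x)]_+ .\label{eq:Rstar}
\end{align}
The function $g_{\rm pix}$ is the key rate formula of \cite{Krzic} and, for $f=1$, of \cite{Yang}. In $g_*$, the background appears only in error correction.

We need a few properties of these functions. By Gibbs' inequality,
\begin{equation}
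\label{eq:variational}
G(s,x)=\max_{0<\mu\le1/2}\,(s+x)\left[(1-e)\log_2(2-2\mu)+e\log_2(2\mu)\right],
\end{equation}
with the maximum at $\mu=e$. The expression being maximized is linear in $(s,x)$. Hence $G$, $-C$, $g_{\rm pix}$, and $g_*$ are convex and homogeneous of degree one, and therefore subadditive. In particular, merging pixels or frames cannot increase $R_{\rm pix}$. It is thus an upper bound on the usual rate of every selection of pixels and frames, including the strategies of \cite{Erven,Krzic,Yang}.

Setting $\mu=e_0$ in Eq.~(\ref{eq:variational}), and using subadditivity with $G(0,x)=0$, we obtain
\begin{equation}
\label{eq:sandwich}
G_0s-\kappa x\le G(s,x)\le G_0s,\qquad \kappa=-\tfrac12\log_2[4e_0(1-e_0)] .
\end{equation}
Finally, $G(s,x)/s=\phi(q)/q$, where $q=s/(s+x)$ and $\phi(q)=1-h(1/2-q(1/2-e_0))$. Since $\phi$ is strictly convex and $\phi(0)=0$, the ratio $G(s,x)/s$ increases strictly with $s/x$.

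\section{Results}
\subsection{Security of virtual spatial filtering}
We first show that the observed score certifies secret bits, whatever the channel does.

\begin{theorem}
\label{thm:security}
Under the assumptions of Section~\ref{sec:receiver}, the protocol is $\varepsilon$-correct and $(5\varepsilon/2)$-secret in trace distance against general attacks if
\begin{equation}
\label{eq:length}
\ell\le L-\frac2\xi\ln\frac1\varepsilon-m-3\log_2\frac1\varepsilon-1 .
\end{equation}
\end{theorem}

The proof follows the complementarity approach \cite{Koashi}. As in the continuous-variable analysis of Matsuura \textit{et al.} \cite{Matsuura}, an operator inequality links a bounded function of the test outcomes to a measurement that is not performed.

\begin{proof}
Correctness follows from the verification hash. For secrecy, we condition on the records and give Eve a purification of the incoming state.

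\emph{Step 1: a virtual measurement.} We split Bob's measurement into two stages. The first yields only the announced information, using the square roots of the corresponding measurement operators as Kraus operators. The second yields his private outcomes. We also postpone Alice's $Z$ measurements. Neither change affects the joint state of the outcomes and Eve.

Now consider replacing the second stage as follows. In each accepted round, Alice measures $X$ and Bob measures his photon number. If he finds one photon, he measures $X$ together with the spatial operators $T^{-1/2}F_kT^{-1/2}$, completed by a failure outcome. The inverse is taken on the support of $T$, and the measurement is valid because $\sum_kF_k\le T$. The round receives the virtual score $c_k(d)$ if the outcome is $k$, and zero in every other case. Let $V_j$ be the total virtual score of frame $j$. Then $D_j=W_j-V_j$ satisfies $|D_j|\le U_j$.

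\emph{Step 2: the mean of $D_j$ is at most zero for every state.} By linearity, it suffices to consider one round. All measurement operators are block diagonal in Bob's photon number $\nu$. For $\nu=0$, both scores vanish.

For $\nu=1$, Bob's Kraus operator for acceptance is $\sqrt{(1-p)T}$. Let $\Pi_d$ project the two polarization qubits onto the value $d$. The mean virtual score is the expectation of
\begin{equation}
(1-p)^2\sum_{k,d}c_k(d)\,F_k\otimes\Pi_d ,
\end{equation}
and the mean observed score is the expectation of
\begin{equation}
p^2r^2\,\mathbb{E}_\theta\sum_{v,d}u(\theta,v,d)\,Q_{v|\theta}\otimes\Pi_d .
\end{equation}
These operators are equal by Eq.~(\ref{eq:reconstruction}).

For $\nu\ge2$, the virtual score is zero. Fix $\theta$, let $O_{\rm test}$ be the operator for clicks in the test arm alone, and let $O_{\rm both}$ be that for clicks in both arms. Linear optics and photodetection act on $\nu$ photons as a product measurement restricted to the symmetric subspace. Before this restriction, both operators are diagonal in a product eigenbasis of $\sum_vQ_{v|\theta}$. On a basis vector with single-photon eigenvalues $x_1,\dots,x_\nu\in[0,1]$, they take the values
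\begin{align}
O_{\rm test}&=p^\nu\Big[1-\prod_i(1-x_i)\Big],\\
O_{\rm both}&\ge(1-p)p^{\nu-1}\sum_{l=1}^\nu\Big[1-\prod_{i\ne l}(1-x_i)\Big]\ge r\,O_{\rm test}.
\end{align}
The first inequality keeps only the cases with exactly one photon in the key arm. The second is a union bound: if photon $i$ is detected, there is an index $l\ne i$. The mean observed score is therefore bounded by $p\,r\bar u\,(rO_{\rm test}-O_{\rm both})\le0$.

\emph{Step 3: concentration.} Let $\hat D_j$ be the operator on the systems of frame $j$ whose expectation is the mean of $D_j$, averaged over the setting and the bases. Step 2 and the choice of $\xi$ give $0\le\id+\xi\hat D_j\le\id$. Different frames are measured separately, with independent randomness. For any joint state $\rho_{AB}$ of the frames,
\begin{equation}
\mathbb{E}\prod_j(1+\xi D_j)=\tr\Big[\rho_{AB}\bigotimes_j(\id+\xi\hat D_j)\Big]\le1 .
\end{equation}
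We apply Markov's inequality and $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$. Except with probability $\varepsilon^2$,
\begin{equation}
\sum_jD_j\le\xi\sum_jU_j^2+\frac2\xi\ln\frac1\varepsilon .
\end{equation}
Put $L'=L-(2/\xi)\ln(1/\varepsilon)$. Let $t$ be the public transcript before error correction, $\pi_t$ its probability, and $\delta_t$ the conditional probability that $\sum_jV_j<L'$. Whether Eq.~(\ref{eq:test}) holds is determined by $t$, and we have shown that
\begin{equation}
\label{eq:failure}
\sum_{t\ \rm passing}\pi_t\delta_t\le\varepsilon^2 .
\end{equation}

\emph{Step 4: from score to entropy.} Fix a passing transcript with $N$ accepted rounds. Let $\mathbf x\in\{0,1\}^N$ be Alice's virtual outcomes and $\beta$ be Bob's. By construction,
\begin{equation}
\sum_jV_j=N+\log_2 q(\mathbf x|\beta),
\end{equation}
where $q(\cdot|\beta)$ is a product distribution. In a round with outcome $k$ it gives Bob's bit the probability $1-\mu_k$, and in the other rounds it is uniform. Hence the set $\mathcal G_\beta$ of strings with score at least $L'$ has at most $2^{N-L'}$ elements.

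We make Bob's virtual measurement projective by adding an ancilla. The global state conditioned on $t$, before the second stage, is pure. If $\delta_t=1$, the final bound below is trivial. Otherwise, projecting onto $\mathbf x\in\mathcal G_\beta$ and normalizing gives a state
\begin{equation}
\ket{\Psi'}=\sum_\beta\sum_{\mathbf x\in\mathcal G_\beta}\ket{\mathbf x}\ket{\varphi_{\mathbf x\beta}}
\end{equation}
at trace distance $\sqrt{\delta_t}$ from it. Vectors with different $\beta$ lie in orthogonal subspaces of Bob's system.

Let Alice now measure $Z$ on $\ket{\Psi'}$. We use $|\langle\mathbf z|\mathbf x\rangle|^2=2^{-N}$ and the Cauchy--Schwarz inequality, as in \cite{Bouman}. Eve's unnormalized state for the outcome $\mathbf z$ then obeys
\begin{equation}
\omega_{\mathbf z}\le2^{-N}\sum_\beta|\mathcal G_\beta|\sum_{\mathbf x\in\mathcal G_\beta}\tr_{\bar E}\proj{\varphi_{\mathbf x\beta}}\le2^{-L'}\omega ,
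\end{equation}
where $\tr_{\bar E}$ removes all systems except Eve's and $\omega$ is her reduced state. The min-entropy of $\mathbf z$ given Eve is thus at least $L'$.

\emph{Step 5: hashing.} Restricting to successful verification can only decrease each $\omega_{\mathbf z}$. The syndrome and the verification hash lower the min-entropy by at most their total length. The leftover hash lemma bounds the trace distance from an ideal key by $\frac12 2^{-(H_{\min}-\ell)/2}$ \cite{Renner}, which is at most $\varepsilon/2$ by Eq.~(\ref{eq:length}). For the true state, the distance is at most $2\sqrt{\delta_t}+\varepsilon/2$. Averaging over passing transcripts, with Eq.~(\ref{eq:failure}) and the Cauchy--Schwarz inequality, gives $5\varepsilon/2$.
\end{proof}

\subsection{Achievable and optimal key rates}
We now apply the protocol to the model of Section~\ref{sec:model}, taking $J\to\infty$ and then $p\to0$. The cross-click penalty also vanishes in this limit on a link with some multi-photon rounds, because it has size $O(1/p)$ and occurs with probability $O(p^2)$.

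To state optimality, we call a protocol \emph{standard} if Alice measures $Z$ or $X$, Bob's key arm measures $P_y$ and $Z$, rounds are accepted according to $y$ and $a$, and Alice's accepted bits are reconciled one-way and hashed. Its rate is the Devetak--Winter expression \cite{Devetak} with inefficiency $f$,
\begin{equation}
H(Z|\text{Eve})-fH(Z|\text{Bob's data}),
\end{equation}
taken per unit time and minimized over the attacks that reproduce the observed statistics. Bob's test measurement is unrestricted.

\begin{theorem}
\label{thm:rate}
Fix any pixels $P_y$ and any distribution of $a$ with finite mean power.
\begin{enumerate}
\item[(a)] If the record gives $a$, virtual filtering achieves the rate
\begin{equation}
\label{eq:RVF}
R_{\rm VF}=\Big\langle\max_{\mathcal A}\Big[G\Big(\sum_{y\in\mathcal A}s_y,\;b\Big)-f\sum_{y\in\mathcal A}C(s_y,b_y)\Big]\Big\rangle\ge R_*-\kappa b .
\end{equation}
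\item[(b)] No standard protocol exceeds $R_*$.
\item[(c)] Suppose the $P_y$ are orthogonal projectors. No standard protocol whose test arm measures only the same pixels and $X$ exceeds $R_{\rm pix}$. Moreover, $R_{\rm VF}\ge R_{\rm pix}$. The inequality is strict if, with positive probability, the pixels with $g_{\rm pix}>0$ together contain more than one mode.
\end{enumerate}
\end{theorem}

The privacy term in Eq.~(\ref{eq:RVF}) contains the signal of all accepted pixels but the background of only one mode. The gap $\kappa b$ to the optimum does not grow with $M$.

\begin{proof}
(a) Write $s_{\mathcal A}=a^\dagger Ta$. Frames with $s_{\mathcal A}=0$ can be discarded. In the others, we choose the single filter
\begin{equation}
F_1=\frac{Taa^\dagger T}{a^\dagger Ta}.
\end{equation}
The Cauchy--Schwarz inequality gives $F_1\le T$. The filter passes all of the accepted signal, since $a^\dagger F_1a=s_{\mathcal A}$. It passes at most one mode of background, since $T^2\le T$ implies $\tr F_1\le1$. Let $\mu_1\in[e_0,1/2]$ be the error rate that the model predicts behind the filter. By Step 2 above and Eq.~(\ref{eq:variational}), the mean score per unit time is
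\begin{equation}
(1-p)^2G(s_{\mathcal A},b\tr F_1)\ge(1-p)^2G(s_{\mathcal A},b).
\end{equation}

Take $\xi=J^{-1/2}$ and $L/J$ slightly below the mean frame score. The terms involving $\xi$ in Eqs.~(\ref{eq:test}) and (\ref{eq:length}) are $O(\sqrt J)$, and the test passes with probability tending to one by the law of large numbers. By the Slepian--Wolf theorem \cite{Slepian}, Bob can decode at any syndrome rate above his conditional entropy rate $(1-p)^2\langle\sum_{y\in\mathcal A}C(s_y,b_y)\rangle$. We charge $f$ times this amount. Theorem~\ref{thm:security} then gives $R_{\rm VF}$ as $p\to0$. Accepting the pixels with $g_*>0$ and using Eq.~(\ref{eq:sandwich}) gives the lower bound.

(b) Let $\varrho_e$ be a Bell state subjected to independent bit and phase flips, each with probability $e$. Its entropy is $2h(e)$, and Bob's qubit has entropy $h(e)$ given Alice's $Z$ outcome. If Eve holds the purification, $H(Z|\text{Eve})=1+h(e)-2h(e)=1-h(e)$.

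The states $\varrho$ and $\varrho_{e_0}$ differ by a multiple of $Y\otimes Y$. Since Alice never measures $Y$, no measurement by Bob reveals the difference. Eve can therefore prepare Eq.~(\ref{eq:state}) with $\varrho_{e_0}$, remember which of the two terms she used in each round, and keep the purifications. Within each term, acceptance is independent of polarization. Her uncertainty is $G_0$ per accepted signal event and zero per accepted background event. The rate is at most $\langle\sum_{y\in\mathcal A}[G_0s_y-fC(s_y,b_y)]\rangle\le R_*$.

(c) Let $e_y$ be the error rate in pixel $y$. Eve prepares
\begin{equation}
\sum_y(s_y+b_y)\frac{P_y}{\tr P_y}\otimes\varrho_{e_y}
\end{equation}
and keeps $y$ and the purification. This reproduces all pixel-resolved statistics and leaves her the uncertainty $G(s_y,b_y)$ in pixel $y$, which proves the first claim.

For the second, accept the pixels with $g_{\rm pix}>0$. Each has $s_y>0$ and $b_y\ge b$, so $s_{\mathcal A}/b\ge s_y/b_y$. This inequality is strict if $\mathcal A$ contains more than one mode. Since $G(s,x)/s$ increases strictly with $s/x$,
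\begin{equation}
G(s_{\mathcal A},b)=\sum_{y\in\mathcal A}s_y\frac{G(s_{\mathcal A},b)}{s_{\mathcal A}}\ge\sum_{y\in\mathcal A}G(s_y,b_y),
\end{equation}
with strict inequality in that case.
\end{proof}

The attack in part (c) explains the gain. Eve measures where the photon lands, removes the background, and uses the errors it would have caused to hide her interaction with the signal. A detector array cannot notice this. The test arm can, because locating the photon destroys the coherence between the speckles.

An inaccurate record reduces the gain but does not endanger security. For example, consider a one-pixel key arm with mean signal rate $s$, and suppose the recorded mode contains a fraction $\mathcal F$ of the signal on average. Let $F_1$ project onto that mode, and let $F_2=\id-F_1$. With each $\mu_k$ set to the average error rate behind $F_k$, the certified privacy is
\begin{equation}
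\label{eq:imperfect}
G(\mathcal Fs,b)+G\big((1-\mathcal F)s,(M-1)b\big)\ge G(s,Mb).
\end{equation}
The right-hand side is the privacy without a virtual filter.

It remains to optimize the key arm. We do this for fully developed speckle, where $a$ is a zero-mean circular Gaussian vector \cite{Goodman}. Its covariance $\Gamma=\langle aa^\dagger\rangle$ has eigenvalues $\lambda_l$ and eigenvectors $\ket{\psi_l}$, the coherent modes. The optics may be adjusted to $\Gamma$ and $b$ in any way, but they do not follow $a$.

\begin{theorem}
\label{thm:optics}
Let $I$ be exponentially distributed with mean one. The maximum of $R_*$ over all pixel operators $P_y$ is
\begin{equation}
\label{eq:best}
R_*^{\max}=\sum_l\big\langle g_*(\lambda_lI,b)\big\rangle ,
\end{equation}
and it is attained by sorting the coherent modes. The same holds for $R_{\rm pix}$ with $g_{\rm pix}$ in place of $g_*$.
\end{theorem}

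\begin{proof}
Let $g$ be either function. By subadditivity, splitting the $P_y$ into rank-one terms cannot lower the rate. We may thus take $P_y=\alpha_y\proj{\chi_y}$ with unit vectors $\chi_y$. The intensity in mode $\chi_y$ is exponentially distributed with mean $\langle\chi_y|\Gamma|\chi_y\rangle$. The function $\Phi(\lambda)=\langle g(\lambda I,b)\rangle$ is convex, so the rate is
\begin{equation}
\sum_y\alpha_y\Phi\big(\langle\chi_y|\Gamma|\chi_y\rangle\big)\le\sum_{y,l}\alpha_y|\langle\chi_y|\psi_l\rangle|^2\,\Phi(\lambda_l)=\sum_l\Phi(\lambda_l).
\end{equation}
The last step uses $\sum_yP_y=\id$. Equality holds for $P_l=\proj{\psi_l}$.
\end{proof}

In fully developed speckle, a coherent-mode sorter with a virtual filter therefore comes within $\kappa b$ of the best standard protocol with any field stop, graded mask, detector array, or mode sorter.

\subsection{Application to different link conditions}
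\label{sec:comparison}
Following \cite{Krzic}, we take the long-term focal spot to be Gaussian with full width at half maximum $\Delta$. Its effective solid angle $\Omega=\pi\Delta^2/(4\ln2)$ contains $M_0$ spatial modes. The mean intensity decays exponentially with the area enclosed by its contour. We therefore model a broad spot by independent focal-plane cells of one mode each, with
\begin{equation}
\lambda_l=\frac{S}{M_0}\,\mathrm e^{-l/M_0},\qquad \rho_0=\frac{S}{M_0b}.
\end{equation}
Here $S$ is the total signal coincidence rate and $\rho_0$ is the mean signal-to-background ratio at the centre. In this model, the mode sorter is a detector array with one pixel per cell.

We take the many-mode limit $M_0\to\infty$, $M/M_0\to\infty$ at fixed $S$ and $\rho_0$, in which the gap $\kappa b$ vanishes. Let $K(\rho)=g(1,1/\rho)$ for either choice of $g$. The sum in Eq.~(\ref{eq:best}) becomes an integral over $\alpha=l/M_0$, and the substitution $z=I\mathrm e^{-\alpha}$ gives
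\begin{equation}
\label{eq:continuum}
R=S\Big\langle\int_0^IK(\rho_0z)\,\mathrm dz\Big\rangle=S\int_0^\infty\mathrm e^{-z}K(\rho_0z)\,\mathrm dz .
\end{equation}

Assume that a key is possible at night, so that $(1+f)h(e_0)<1$. Each $K$ is then continuous, nondecreasing, at most one, and positive exactly above a threshold $\rho_{\rm c}$. For every $\delta>0$,
\begin{equation}
K(\rho_{\rm c}+\delta)\,\mathrm e^{-(\rho_{\rm c}+\delta)/\rho_0}\le R/S\le\mathrm e^{-\rho_{\rm c}/\rho_0}.
\end{equation}
Since $G(s,x)<G_0s$ for $s,x>0$, the two thresholds satisfy $\rho_*<\rho_{\rm pix}$. Consequently, with the many-mode limit taken first,
\begin{equation}
\label{eq:ratio}
\frac{R_{\rm VF}}{R_{\rm pix}}=\exp\left[\frac{\rho_{\rm pix}-\rho_*+o(1)}{\rho_0}\right]\qquad\text{as }\rho_0\to0 .
\end{equation}
Both rates fall as the sky brightens, but their ratio grows without bound.

We also consider a one-pixel key arm behind a circular stop of solid angle $\alpha\Omega$, with the data of all frames pooled. It receives the signal $S(1-\mathrm e^{-\alpha})$ and the background $S\alpha/\rho_0$. Optimal adjustment gives
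\begin{equation}
\label{eq:stop}
R_{\rm stop}=S\sup_{\alpha>0}\,(1-\mathrm e^{-\alpha})\,K\!\left(\rho_0\frac{1-\mathrm e^{-\alpha}}{\alpha}\right).
\end{equation}
With $K=K_{\rm pix}$, this is the strategy of \cite{Krzic}, and it gives no key for $\rho_0\le\rho_{\rm pix}$. By Eq.~(\ref{eq:sandwich}), adding a virtual filter achieves the same expression with $K=K_*$, less at most $\kappa b$.

For a quantitative comparison, we use the daytime parameters of \cite{Krzic} with the largest spot reported there, $\Delta=39.4~\upmu$rad. Alice's count rate is $S_{\rm A}=1.4$~Mcps, her efficiency is $\eta_{\rm A}=0.122$, and Bob's signal rate is $S_0=237$~kcps. The polarization error is $0.026$ and $f=1.22$. The coincidence window $\tau=800$~ps has the efficiency $\eta^c=0.815$. The background count rate per solid angle is $B_0/(2\gamma^2)$, with $B_0=1.59$~Mcps and $\gamma=36.8~\upmu$rad. A 200-mm aperture at 810~nm has one mode per $20.9~\upmu\text{rad}^2$, so $M_0\approx84$.

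Accidental coincidences between photons of different pairs occupy the signal mode, so we include them in $S$ and $e_0$. We also retain the sifting factor $1/2$ of \cite{Krzic} for all receivers, so that none of the gain comes from the biased basis choice. This gives
\begin{align}
S&=\tfrac12S_0(\eta^c\eta_{\rm A}+S_{\rm A}\tau)\approx11.92~\text{kcps},\\
e_0&=\frac{0.026\,\eta^c\eta_{\rm A}+S_{\rm A}\tau/2}{\eta^c\eta_{\rm A}+S_{\rm A}\tau}\approx0.03128,\\
M_0b&=\tfrac12S_{\rm A}\tau\,\frac{B_0\Omega}{2\gamma^2}\approx578~\text{cps}.
\end{align}
Hence $\rho_0\approx20.6$, $\rho_*\approx4.259$, and $\rho_{\rm pix}\approx6.445$. The gap to the optimum is only $\kappa b\approx10$~bps.

Table~\ref{tab:rates} lists the resulting rates, which can be checked by hand. At $\rho=8$, 16, 32, and $\infty$, the values of $K_*$ are 0.2312, 0.3807, 0.4635, and 0.5543. Those of $K_{\rm pix}$ are 0.0913, 0.3010, 0.4203, and 0.5543. Linear interpolation in $1/\rho$ between these points and the thresholds turns Eq.~(\ref{eq:continuum}) into a sum of tabulated exponential integrals,
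\begin{equation}
\int_0^\infty\mathrm e^{-z}\Big[1-\frac{\rho}{\rho_0z}\Big]_+\mathrm dz=E_2(\rho/\rho_0).
\end{equation}
At the measured background, the optimal stops have $\alpha\approx1.1$ without the virtual filter and $\alpha\approx1.5$ with it.

\begin{table}[ht]
\centering
\caption{Asymptotic model key rates in kbps, from Eqs.~(\ref{eq:continuum}) and (\ref{eq:stop}) at a fixed coincidence window. The columns correspond to one, two, and four times the background measured in \cite{Krzic}. The last three rows assume an exact record, and $\kappa b$ has been subtracted in the last two.}
\label{tab:rates}
\begin{tabular}{|l|c|c|c|}
\hline
$B_0$ [Mcps] & 1.59 & 3.18 & 6.36\\
\hline
Optimally adjusted stop & 1.9 & 0.5 & 0\\
Ideal array with pixel selection & 2.8 & 1.6 & 0.6\\
\hline
Adjusted stop with virtual filter & 2.8 & 1.3 & $<0.1$\\
Ideal array with virtual filter & 3.5 & 2.3 & 1.1\\
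\hline
\end{tabular}
\end{table}

Our value for the adjusted circular stop is somewhat above the 1.7~kbps quoted for the square stop in \cite{Krzic}, and we use the larger number as the reference. With a two-detector key arm, the virtual filter raises it by a factor of about 1.5. A record with $\mathcal F=0.9$ still gives 2.4~kbps, by Eq.~(\ref{eq:imperfect}) at $\alpha=1.3$. With an array in the key arm, the rate is about 1.9 times that of the adjusted stop and 1.25 times the bound on pixel selection. The latter factor grows to about 1.8 at four times the background.

\section{Conclusion}
We have shown that a free-space receiver can certify the privacy of a matched single-mode filter without applying that filter to the key photons. The security proof allows general attacks, multi-photon inputs, and a forged wavefront record. With an accurate record, the scheme strictly improves on optimal pixel selection whenever that strategy draws key from more than one mode. It also determines the best rate of standard protocols to within the cost of a single background mode.

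The scheme has limits. Background photons still have to be corrected, so ideal lossless adaptive optics remains superior and would give about 6.6~kbps in our example. The optimality statements do not cover noisy preprocessing or two-way distillation. The tabulated rates are asymptotic and rest on an idealized speckle model, and we have not optimized the finite-size terms of Theorem~\ref{thm:security}. An implementation would further have to account for dark counts and for calibration errors in the test arm.

Finally, Theorem~\ref{thm:security} makes no assumption about the optics in front of the beam splitter. A virtual filter can therefore also be placed behind an imperfect adaptive optics system, such as that of a satellite ground station, whenever residual aberrations force the field of view to stay open.

\begin{thebibliography}{99}
\small
\bibitem{Gruneisen} M.~T. Gruneisen \textit{et al.}, ``Adaptive-optics-enabled quantum communication: A technique for daytime space-to-Earth links,'' Phys. Rev. Applied \textbf{16}, 014067 (2021).
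\bibitem{Rossi} E. Rossi \textit{et al.}, ``Intermodal quantum key distribution over an 18 km free-space channel with adaptive optics and room-temperature detectors,'' arXiv:2602.16680.
\bibitem{Erven} C. Erven \textit{et al.}, ``Studying free-space transmission statistics and improving free-space QKD in the turbulent atmosphere,'' arXiv:1208.0609.
\bibitem{Lanning} R.~N. Lanning \textit{et al.}, ``Quantum communication over atmospheric channels: A framework for optimizing wavelength and filtering,'' Phys. Rev. Applied \textbf{16}, 044027 (2021).
\bibitem{Krzic} A. Kr\v{z}i\v{c}, N. D\"oll, U. Chandrashekara, C. Spiess, and F. Steinlechner, ``Adjustable spatial filter for optimal free-space quantum communication round the clock,'' arXiv:2303.09942.
\bibitem{Yang} Y. Yang, I. Afxenti, and M. Safari, ``Spatially adaptive detection for satellite-based QKD under atmospheric turbulence channel,'' arXiv:2605.16678.
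\bibitem{Raymer} M.~G. Raymer and K. Banaszek, ``Time-frequency optical filtering: efficiency vs. temporal-mode discrimination in incoherent and coherent implementations,'' arXiv:2008.09280.
\bibitem{Moon} J. Moon, Y. Jo, Z. Kim, Y.~S. Ihn, and N.~H. Park, ``Time-spectral control of accidental coincidences in daylight entanglement-based free-space QKD,'' arXiv:2606.17365.
\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, ``Security of quantum key distribution with imperfect devices,'' Quantum Inf. Comput. \textbf{4}, 325 (2004).
\bibitem{Su} Y. Su, Z. Pan, and X. Ma, ``General tagging framework for quantum key distribution,'' arXiv:2612.50282.
\bibitem{Flammia} S.~T. Flammia and Y.-K. Liu, ``Direct fidelity estimation from few Pauli measurements,'' Phys. Rev. Lett. \textbf{106}, 230501 (2011).
\bibitem{Huang} H.-Y. Huang, R. Kueng, and J. Preskill, ``Predicting many properties of a quantum system from very few measurements,'' Nat. Phys. \textbf{16}, 1050 (2020).
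\bibitem{Wootters} W.~K. Wootters and B.~D. Fields, ``Optimal state-determination by mutually unbiased measurements,'' Ann. Phys. \textbf{191}, 363 (1989).
\bibitem{Zhang} Y. Zhang, P.~J. Coles, A. Winick, J. Lin, and N. L\"utkenhaus, ``Security proof of practical quantum key distribution with detection-efficiency mismatch,'' arXiv:2004.04383.
\bibitem{Kawakami} S. Kawakami, A. Taniguchi, Y. Tonomura, K. Takasugi, and K. Azuma, ``Security of the BB84 protocol with passive biased basis choice by the receiver,'' arXiv:2507.04248.
\bibitem{Koashi} M. Koashi, ``Simple security proof of quantum key distribution based on complementarity,'' New J. Phys. \textbf{11}, 045018 (2009).
\bibitem{Matsuura} T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi, ``Finite-size security of continuous-variable quantum key distribution with digital signal processing,'' Nat. Commun. \textbf{12}, 252 (2021).
\bibitem{Bouman} N.~J. Bouman and S. Fehr, ``Sampling in a quantum population, and applications,'' in \textit{Advances in Cryptology -- CRYPTO 2010}, p.~724.
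\bibitem{Renner} R. Renner, \textit{Security of Quantum Key Distribution}, Ph.D. thesis, ETH Zurich (2005), arXiv:quant-ph/0512258.
\bibitem{Devetak} I. Devetak and A. Winter, ``Distillation of secret key and entanglement from quantum states,'' Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{Slepian} D. Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' IEEE Trans. Inf. Theory \textbf{19}, 471 (1973).
\bibitem{Goodman} J.~W. Goodman, \textit{Speckle Phenomena in Optics} (Roberts and Company, 2007).
\end{thebibliography}

\end{document}
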